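\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Torsion over $\QQ(D_n^\infty)$]{Torsion subgroups of rational elliptic curves over the compositum of all generalized $D_n$ extensions of the rational numbers}
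\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\QQ(D_n^\infty)$ be the compositum of all number fields of generalized $D_n$-type, where $D_n$ is dihedral of order $2n$. Daniels classified the torsion subgroups of rational elliptic curves over this field for $n=4$. We classify them for every multiple $n$ of $4$ that is not a multiple of $24$, and for CM curves we treat every multiple of $4$. Without CM the list depends only on $\gcd(n,720)$, and we count the $j$-invariants that realize each group. The excluded values of $n$ contain Serre's uniformity problem. We also classify the torsion over every layer of the lower $2$-central tower of $\QQ$ above its second layer $\QQ(D_4^\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

By Mazur's theorem, fifteen groups occur as $E(\QQ)_\tor$ for an elliptic curve $E/\QQ$. Over an infinite Galois extension of $\QQ$ with finitely many roots of unity the Mordell--Weil theorem is not available, but the torsion is still finite and uniformly bounded \cite[Theorem 4.1]{DLNS}. So one can again ask for a list. The following fields were introduced in \cite{D}.

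\begin{defn}
Let $\Gamma$ be a transitive permutation group. A finite group is of \emph{generalized $\Gamma$-type} if it is a quotient of a subdirect product of transitive subgroups of $\Gamma$. The field $\QQ(\Gamma^\infty)$ is the compositum of the Galois extensions of $\QQ$ with such a Galois group.
\end{defn}

\begin{question}[Daniels, Derickx, Hatley \cite{DDH}]\label{q}
Which groups occur as $E(\QQ(\Gamma^\infty))_\tor$ as $E$ ranges over the elliptic curves over $\QQ$?
\end{question}

The answer is due to Laska, Lorenz and Fujita for $\Gamma=S_2$ \cite{LL,Fuj}, to Daniels, Lozano-Robledo, Najman and Sutherland for $S_3$ \cite{DLNS}, and to Daniels, Derickx and Hatley for $A_4$ \cite{DDH}. Chou \cite{Chou} treated the maximal abelian extension. The result closest to ours concerns $D_4$. Throughout, $(a,b)$ denotes the group $\ZZ/a\ZZ\oplus\ZZ/b\ZZ$, the group $D_n\subseteq S_n$ is dihedral of order $2n$, and
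\[F_n=\QQ(D_n^\infty).\]

\begin{thm}[Daniels {\cite[Theorem 1.13 and Section 7]{D}}]\label{thm:D}
Exactly $24$ groups occur as $E(F_4)_\tor$. They are the $23$ groups in the middle column of row A of Table~\ref{tab:main}, and $(12,24)$, which occurs only for the CM invariant $j=8000$. The groups $(1,15)$ and $(3,15)$ occur for $4$ and $2$ values of $j$, and the other $21$ for infinitely many.
\end{thm}

The field $F_n$ contains $F_4$ exactly when $4\mid n$. Our main results answer Question~\ref{q} for all of these dihedral groups with $24\nmid n$.

\begin{thm}\label{thm:main}
Suppose that $4\mid n$ and $24\nmid n$. The groups $E(F_n)_\tor$, for $E/\QQ$ without CM, are exactly those in Table~\ref{tab:main}. Each occurs for infinitely many $j$-invariants, with the following exceptions.
\begin{itemize}
\item The groups $(1,15)$, $(6,30)$ and $(6,42)$ occur for four.
\item The groups $(1,11)$, $(2,22)$, $(4,28)$, $(18,90)$, and $(3,15)$ in row A, occur for two.
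\item The group $(1,17)$ occurs for one in row B and for two in row C.
\item The group $(2,74)$ occurs for one if $9\nmid n$ and for two if $9\mid n$.
\end{itemize}
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|>{\raggedright\arraybackslash}p{8.3cm}|>{\raggedright\arraybackslash}p{3.1cm}|}\hline
&$\gcd(n,48)$&Groups&Further groups\\\hline
A&4&$(1,M)$, $M=1,3,5,7,9,13,15$;\newline $(3,3)$, $(3,15)$, $(5,5)$;\newline $(4,4M)$, $M=1,\dots,6,8$;\quad $(8,8M)$, $M=1,\dots,4$;\newline $(12,12)$, $(16,16)$&if $5\mid n$:\newline $(1,11)$, $(1,25)$\\\hline
B&8&$(1,M)$, $M=1,3,5,7,9,13,15,17$;\newline $(3,3)$, $(3,15)$, $(5,5)$, $(15,15)$;\newline $(8,8M)$, $M=1,\dots,6,8$;\newline $(16,16M)$, $M=1,\dots,4$;\newline $(24,24)$, $(24,48)$, $(32,32)$, $(48,48)$&if $5\mid n$:\newline $(1,11)$, $(1,25)$, $(25,25)$\\\hline
C&16&$(1,M)$, $M=1,3,5,7,9,13,15,17$;\newline $(3,3)$, $(3,15)$, $(5,5)$, $(15,15)$;\newline $(8,8M)$, $M=1,3,5$;\quad $(16,16M)$, $M=1,\dots,4$;\newline $(M,M)$, $M=24,32,48,64,96$;\newline $(32,64)$, $(48,96)$&if $5\mid n$:\newline $(1,11)$, $(1,25)$, $(25,25)$\\\hline
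D&12&$(2,2M)$, $M=1,5,7,13,37$;\newline $(4,4M)$, $M=1,2,4,5,7,8$;\newline $(6,6M)$, $M=1,3,5,7$;\quad $(8,8M)$, $M=1,2,4$;\newline $(12,12M)$, $M=1,2,3$;\newline $(M,M)$, $M=10,14,16,18,24,36$;\quad $(18,90)$&if $5\mid n$:\newline $(2,22)$, $(2,50)$;\newline if $9\mid n$: $(6,54)$\\\hline
\end{tabular}
\medskip
\caption{Torsion structures over $\QQ(D_n^\infty)$ of curves without CM}\label{tab:main}
\end{table}

For CM curves the torsion is unbounded as $n$ varies, and there is a closed formula. We write $E(F)(p)$ for the $p$-primary torsion of $E(F)$.

\begin{thm}\label{thm:CM}
Let $4\mid n$, and let $E/\QQ$ have CM by the order of discriminant $D$. For a prime $p$ put $v=v_p(n)$, and put $w_p=2(p-1)$, $p^2-1$ or $p-1$ according as the Kronecker symbol $(D/p)$ is $1$, $-1$ or $0$.
\begin{enumerate}
\item Suppose that $D\neq-3$ or $3\mid n$. If $w_p\nmid n$, then $E(F_n)(p)=0$. If $w_p\mid n$, then $E(F_n)(p)\simeq(p^{v+1},p^{v+1})$, except that it is $(p^v,p^{v+1})$ in four cases: $p\ge7$ divides $D$; $p=3$ and $D=-27$; $p=3$, $D=-12$ and $v=0$; $p=2$ and $D\in\{-8,-16\}$.
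\item Suppose that $E\colon y^2=x^3+B$ and $3\nmid n$. Then $E(F_n)(3)$ is $(3,3)$ if $4B$ is a cube, and $(1,3)$ otherwise. For $p\neq3$, the group $E(F_n)(p)$ is $(p^{v+1},p^{v+1})$ if $p^2-1$ divides $3n$ and either $p\equiv2\pmod 9$ and $B/(16p^2)$ is a cube, or $p\equiv5\pmod9$ and $B/(16p)$ is a cube. Otherwise it is trivial.
\end{enumerate}
\end{thm}

The field $F_4$ lies in a second natural tower. For a group $P$ put $\lambda_0(P)=P$ and $\lambda_{i+1}(P)=\lambda_i(P)^2[\lambda_i(P),P]$, taking closures if $P$ is profinite. Let $\QQ^{(k)}$ be the fixed field of $\lambda_k(\operatorname{Gal}(\overline\QQ/\QQ))$. Then $\QQ^{(1)}=\QQ(S_2^\infty)$ and $\QQ^{(2)}=F_4$, and these fields exhaust the maximal $2$-extension of $\QQ$.

\begin{thm}\label{thm:tower}
For each $k\ge3$, exactly $27$ groups occur as $E(\QQ^{(k)})_\tor$ for $E/\QQ$ without CM. They are the twelve groups of odd order in the middle column of row B, and the groups $(2^{k-3}a,2^{k-3}b)$, where $(a,b)$ is one of the fifteen groups of even order there. If $E$ has CM, then $E(\QQ^{(k)})_\tor=E(F_{2^k})_\tor$.
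\end{thm}

\begin{remark}
We do not obtain the list for curves without CM when $24\mid n$. For a prime $p>37$ and $n=p^2-1$, the proof of Proposition~\ref{prop:irred} and Corollary~\ref{cor:exp} show that $E(F_n)(p)\neq0$ exactly when $E$ gives a point of $X_{ns}^+(p)$. A classification for all multiples of $24$ would therefore settle the open case of Serre's uniformity question.
\end{remark}

In \cite{D} the $2$-primary torsion is found by a computer search through the images of \cite{RZB}. Here it is computed by hand, for all $n$ at once, from a lattice of traceless matrices attached to the Galois image. The use of such lattices goes back to Pink \cite{Pink}. The only machine computations that we rely on are those in the cited papers and tables. The errata to \cite{D} concern the comparison of $F_4$ with the compositum of the $D_4$ extensions, which we do not use.

Section~\ref{sec:gal} collects the results that we quote, and Section~\ref{sec:groups} characterizes the groups of generalized $D_n$-type. Section~\ref{sec:growth} reduces the growth of torsion to linear algebra. The $p$-primary components are found in Section~\ref{sec:primary} and combined in Section~\ref{sec:combine}. Section~\ref{sec:param} realizes each group.

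\section{Galois representations associated to elliptic curves}\label{sec:gal}

For a prime $p$, let $T$ be the $p$-adic Tate module of $E/\QQ$, let $G\subseteq\GL_2(\ZZ_p)$ be the Galois image, and let $\bar G$ be its reduction modulo $p$. The determinant is surjective on $G$, and complex conjugation is an involution of trace $0$. Isogenies are cyclic and defined over $\QQ$ unless we say otherwise.

We write $N_s(m)$ and $N_{ns}(m)$ for the normalizers of the split and nonsplit Cartan subgroups modulo $m$, and $X_s^+(m)$, $X_{ns}^+(m)$ for their modular curves. Products of modular curves are normalized fiber products over the $j$-line. The curve $X_{ns}^+(3)$ is given by $j=x^3$, so being a cube is preserved by isogenies of degree prime to $3$. The curve $X_{ns}^+(4)$ is given by
\begin{equation}\label{eq:ns4}
j=-4x^3(x+8).
\end{equation}
The rational points of the elliptic curves of rank $0$ that appear below are taken from \cite{Cre}. In the next four theorems $E/\QQ$ has no CM.

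\begin{thm}\label{thm:isog}\leavevmode
\begin{enumerate}
\item \cite{Maz,Ken} If $E$ has an $N$-isogeny, then $N\le13$ or $N\in\{15,16,17,18,21,25,37\}$.
\item For $N=11$, we have $j\in\{-11^2,-11\cdot131^3\}$. For $N=17$, we have $j=-17\cdot373^3/2^{17}$ or $-17^2\cdot101^3/2$, and the character on the kernel has order $8$ or $16$ respectively. For $N=37$, we have $j=-7\cdot11^3$ or $-7\cdot137^3\cdot2083^3$, and the order is $12$ or $36$ respectively \cite{Zyw}.
\item For $N=3q$ with $q=5$ or $7$, the curve $E$ is a twist of one of four isogenous curves of conductor $50$ or $162$ respectively. They have $v_2(j)=-1,-3,-q,-3q$.
\item \cite{Vuk} If $E$ has an $N$-isogeny over a quadratic field, then either $N\le18$ and $N\ne14$, or $N\in\{20,21,24,25,32,36,37\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:modp}\leavevmode
\begin{enumerate}
\item \cite{BPR,BDMTV,RSZB} The curve $E$ gives no point of $X_s^+(p)$ for $p>7$, and none of $X_s^+(25)$ or $X_s^+(49)$.
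\item \cite{Zyw,FL,Fur} If $p\ge5$ and $\bar G\subsetneq N_{ns}(p)$, then $p=5$ and the index is $3$.
\item \cite{Zyw} The projective image modulo $7$ is not a Klein four-group.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:padic}\leavevmode
\begin{enumerate}
\item \cite{RZB,SZ} For $p=2$, the group $\pm G$ has index at most $96$. If it has index $96$ and level dividing $16$, then $j\in\{2^{11},\ 2^4\cdot17^3,\ 4097^3/2^4,\ 257^3/2^8\}$.
\item \cite{SZ,RSZB} If $p=3$ and $E$ has a $3$-isogeny, then $\pm G$ has index at most $36$.
\item \cite{RSZB,Fur} If $p\in\{3,5\}$ and the projective image of $\bar G$ is a Klein four-group, then $G$ has index at most $p$ in the inverse image of $\bar G$.
\item \cite{GRSS} If $p=7$ and $E$ has a $7$-isogeny, then $G$ contains a Sylow pro-$7$ subgroup of $\GL_2(\ZZ_7)$.
\end{enumerate}
\end{thm}

\begin{thm}[Mayle, Rouse {\cite[Theorem 1 and Table 1]{MR}}]\label{thm:MR}
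Let $X$ be a modular curve of level $N\le70$, index $i$ and genus at most $60$, whose group contains $-1$ and has surjective determinant. Suppose that $X$ maps onto an elliptic curve of rank $0$ over $\QQ$. If $E$ gives a point of $X(\QQ)$, then $j(E)$ appears in a row of \cite[Table 1]{MR} labelled by a minimal such curve covered by $X$.
\end{thm}

In such a row, the level and index of the label divide $N$ and $i$, and the listed adelic level and adelic index are multiples of $N$ and $i$. We then say that the row \emph{fits} $X$.

\section{Groups and fields of generalized $D_n$-type}\label{sec:groups}

Every subgroup of $D_n$ is a quotient of one of the transitive subgroups $D_n$ and $\ZZ/n\ZZ$. So the groups of generalized $D_n$-type are the subquotients of powers of $D_n$. The next lemma is \cite[Lemma 3.2]{D} when $n=4$. The free groups of the variety generated by $D_n$ were studied by Kov\'acs \cite{Kov}; we give a direct proof of the statement that we need.

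\begin{lemma}\label{lem:type}
Let $n\geq4$ be even and $k=v_2(n)$. A finite group $H$ is of generalized $D_n$-type if and only if its squares commute with each other, its exponent divides $n$, and a Sylow $2$-subgroup $P$ satisfies $\lambda_k(P)=1$.
\end{lemma}

\begin{proof}
The three conditions hold in $D_n$ and pass to products, subgroups and quotients. Conversely, assume them. Then $H=A\rtimes P$, where $A$ is the odd part of the abelian group $H^2$. Since $P^2$ centralizes $A$, the group $A$ is a sum of cyclic groups on which $P$ acts by signs. Thus $H$ embeds in the product of $P$ and a power of $D_n$, and we may assume that $H=P$.

Let $\Phi$ be free on $x_1,\dots,x_r$ and let $M$ be the abelianization of $\Phi^2$. Put $R=\ZZ[\Phi/\Phi^2]$, $y_i=1-x_i$ and $\fm=(2,y_1,\dots,y_r)$. The image of $\lambda_k(\Phi)$ in $M$ is $\fm^{k-1}M$. So it suffices to show that an element $w\in M$ killed by every homomorphism $\Phi\to D_{2^k}$ lies in $\fm^{k-1}M$.

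The Fox derivatives $\partial_i$ identify $M$ with $\{\sum a_ie_i\in R^r:\sum a_iy_i=0\}$. For each sign character $\chi$, the map $x\mapsto(\chi(\partial_ix),\chi(x))$ is a homomorphism $\Phi\to\ZZ/2^k\ZZ\rtimes\{\pm1\}$. Hence $w=\sum a_ie_i$ with $2^k\mid\chi(a_i)$ for all $\chi$ and $i$. The monomials $y_S=\prod_{j\in S}y_j$ form a basis of $R$, and the values $\chi(y_j)\in\{0,2\}$ can be chosen freely. By induction on $|S|$, it follows that $w$ is a sum of terms $ay_Se_i$ with $a\in\ZZ$ and $2^k\mid 2^{|S|}a$.

For such a term and $j\in S$, we have $ay_{S\setminus\{j\}}\in\fm^{k-1}$. Now $M$ contains $(2-y_i)e_i$ and $y_je_i-y_ie_j$. Working modulo $\fm^{k-1}M$, the first relation lets us remove $i$ from $S$. The second then lets us make $i$ smaller than every element of $S$. The resulting vectors $y_Se_i$ map to distinct basis elements $y_{S\cup\{i\}}$ of $R$, so all their coefficients vanish.
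\end{proof}

\begin{cor}\label{cor:exp}
Suppose that squares commute in $H$, and that a Sylow $2$-subgroup $P$ has an abelian subgroup $C$ of index at most $2$. Then $H$ is of generalized $D_n$-type if and only if its exponent divides $n$.
\end{cor}

\begin{proof}
Squares of elements of $P\setminus C$ are central in $P$, and $[u^2,x]=[u,x]^2$ for $u\in C$ and $x\in P$. Therefore $\lambda_{i+1}(P)=\lambda_i(P)^2$ for $i\ge1$, and $\lambda_k(P)$ is generated by $2^k$-th powers.
\end{proof}

Let $F_\infty$ be the largest Galois extension of $\QQ$ in whose group squares commute. By Lemma~\ref{lem:type}, $F_n\subseteq F_\infty$, and the maximal $2$-extension in $F_n$ is $F_{2^k}=F_\infty\cap\QQ^{(k)}$. Also $F_6=\QQ(S_3^\infty)$ is the compositum of all cubic fields. From \cite[Theorem 1.8]{DLNS} we need only the following:
\begin{equation}\label{eq:cubic}
\text{if $E(F_6)$ has a point of order $9$, then $E(F_6)_\tor\simeq(6,18)$ or $(18,18)$.}
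\end{equation}
From now on $4\mid n$ and $k=v_2(n)$. Quadratic twisting does not change $E(F_n)_\tor$.

\section{Growth of the torsion subgroups by base extension}\label{sec:growth}

For a set $S\subseteq\End(T)$, let $E[S]$ be its common kernel on $E[p^\infty]$. For matrices, $[x,y]$ means $xy-yx$, and a bracket of two sets means the $\ZZ_p$-span. Suppose that $p$ is odd, or that $p=2$ and $E$ has a rational point of order $2$. Then each $g\in G$ can be written as $g=\tau+g^0$, with $\tau=\tau(g)=\frac12\operatorname{tr}g\in\ZZ_p$ and $g^0$ traceless. Put
\[
\fs=\sum_{g\in G}\ZZ_p\,\tau(g)g^0,\qquad \fb=2[\fs,G],\qquad \fc=4[\fs,\fs].
\]
We have $g^2=(2\tau^2-\det g)+2\tau g^0$. So $\fb$ is spanned by the $[g^2,h]$ and $\fc$ by the $[g^2,h^2]$. A point is fixed by $x^{-1}y^{-1}xy$ exactly when $[x,y]$ kills it. Hence
\begin{equation}\label{eq:c}
E(F_\infty)(p)=E[\fc].
\end{equation}

Now let $p=2$, so that $G$ is a pro-$2$ group. In the same way, $E(F_4)(2)$ is the kernel of $\fb$ and the elements $g^4-1$. It contains $E[4]$ by \cite[Proposition 5.13]{D}. Squaring the formula for $g^2$ gives
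\begin{equation}\label{eq:g4}
g^4-1\in 8\ZZ_2+4\ZZ_2^\times\,\tau g^0 .
\end{equation}
Call a $\ZZ_2[G]$-bimodule $\cM\subseteq\End(T)$ \emph{admissible} if it contains $\fb$ and all $g^4-1$, and satisfies $[G,\cM]\subseteq2\cM$ and $E[\cM]=E(F_4)(2)$.

\begin{lemma}\label{lem:shift}
If $\cM$ is admissible, then
\[E(\QQ^{(k)})(2)=E[2^{k-2}\cM]\qquad\text{and}\qquad E(F_n)(2)=E[\fc+2^{k-2}\cM].\]
The two groups coincide if $k\le3$.
\end{lemma}

\begin{proof}
We claim that $\lambda_k(G)\subseteq1+2^{k-2}\cM$. This holds for $k=2$. Suppose that it holds for $k$, and let $x\in\lambda_k(G)$. Since $x\in G^2\subseteq1+2\ZZ_2[G]$, we have $x^2-1=(x+1)(x-1)\in2^{k-1}\cM$. Also $[g,x]\in2^{k-1}\cM$ for $g\in G$. This proves the claim.

Conversely, each $x\in\lambda_2(G)$ is $1$ modulo $4$. So $x^{2^{k-2}}-1$ is $2^{k-2}(x-1)$ times an automorphism of $T$. Thus if $\lambda_k(G)$ fixes $Q$, then $\lambda_2(G)$ fixes $2^{k-2}Q$. This proves the first formula, and the second follows from \eqref{eq:c}. Finally, $\fc\subseteq2\fb\subseteq2\cM$.
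\end{proof}

We write $(\delta,b,c)$ for the matrix $\left(\begin{smallmatrix}\delta&b\\c&-\delta\end{smallmatrix}\right)$, and regard $\delta,b,c$ as functions on $G$ through $g\mapsto g^0$. Put $\sigma=(1,0,0)$. For $x=(\delta,b,c)$ and $y=(\delta',b',c')$ we have $xy=\langle x,y\rangle+x\times y$, where
\[
\langle x,y\rangle=\delta\delta'+\tfrac12(bc'+b'c),\qquad x\times y=\tfrac12[x,y]=\bigl(\tfrac12(bc'-b'c),\ \delta b'-\delta'b,\ c\delta'-c'\delta\bigr).
\]

\section{The $p$-primary components of $E(\QQ(D_n^\infty))_\tor$}\label{sec:primary}

Except in Section~\ref{sec:CM}, the curve $E$ has no CM. For the prime $p$ under discussion, let $p^\ell$ be the largest $p$-power degree of an isogeny between curves in the isogeny class of $E$.

\subsection{The case when $p$ is odd and $E$ has a $p$-isogeny}

\begin{prop}\label{prop:red}
Suppose that $p$ is odd and $\ell\ge1$.
\begin{enumerate}
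\item The group $E(F_n)(5)$ is $(5,5)$ if $E$ has two $5$-isogenies, $(1,25)$ if $E$ has a $25$-isogeny and $5\mid n$, and $(1,5)$ otherwise.
\item For $p\ge11$, the group $E(F_n)(p)$ is $(1,p)$ if the order of the isogeny character divides $n$, and is trivial otherwise. For $p=11$ this condition means $5\mid n$.
\item If $p\in\{3,7,13\}$ and $3\nmid n$, then $E(F_n)(p)=E(F_4)(p)$.
\item If $p=7$ and $3\mid n$, then $E(F_n)(7)$ is $(1,7)$ or $(7,7)$. It is $(1,7)$ if $E$ has good reduction at $7$.
\item Let $p=3$ and $3\mid n$, and let $j_1,j_2$ be the invariants at the two ends of the chain of $3$-isogenies through $E$. If $\ell=1$ and neither $j_1j_2$ nor $j_1/j_2$ is a cube, then $E(F_n)(3)\simeq(3,3)$. Otherwise $E(F_6)$ has a point of order $9$, and $E(F_n)(3)$ is $(3,9)$, $(9,9)$ or $(3,27)$. The last group occurs exactly when $9\mid n$ and
\begin{equation}\label{eq:X9}
j(E)=\frac{(x+3)^3(x^3+9x^2+27x+3)^3}{x(x^2+9x+27)}\quad\text{with $x$ a rational cube.}
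\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Write $G=P\rtimes Z$, where $P$ is pro-$p$ and $Z$ is an abelian group of order prime to $p$ containing complex conjugation. Choose a basis in which $Z$ is diagonal, so that $\sigma\in Z$. Let $\mu$ and $\nu$ be the least valuations of $b$ and $c$ on $G$. They are attained on $P$, where $\tau$ is a unit, and $\mu+\nu=\ell$.

As $\fs$ is normalized by $\sigma$, we have $\fs=p^r\ZZ_p\sigma\oplus\fs^-$ with $\fs^-$ antidiagonal. Write $[\fs^-,\fs^-]=p^m\ZZ_p\sigma$, so that $m\ge\ell$. By \eqref{eq:c},
\begin{equation}\label{eq:odd}
E(F_\infty)(p)\simeq\bigl(p^{\min(m,r+\mu)},\ p^{\min(m,r+\nu)}\bigr).
\end{equation}

If some element of $Z$ has eigenvalue ratio different from $\pm1$, then $r=0$. In that case $E(F_\infty)(p)$ is the sum of the kernels of the $p$-power isogenies of $E$. Such an element exists if $p\equiv1\pmod4$, since some determinant is a nonsquare. It exists if $p=11$, since Frobenius at $2$ has eigenvalues $4$ and $6$ on a suitable twist. It exists if $p=7$ is a prime of good reduction, by the action of inertia.

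This proves (1), (2), and (3) for $p=13$. In (1) we use that the character of a $25$-isogeny has order divisible by $5$, by Theorem~\ref{thm:D}. For $p=7$, Theorem~\ref{thm:padic}(4) gives $m=1$, and (4) follows. So does (3), because $\zeta_7\notin F_n$ if $3\nmid n$. If $p=3$ and $3\nmid n$, then $P$ acts trivially on $E(F_n)(3)$. This group is then defined over a multiquadratic field, which proves (3).

In (5) we have $r\ge1$, and $\pm Z$ has order $4$. The lattice $\fs$ has index $3^{r+m}$ in the traceless matrices, and $P\subseteq1+3\ZZ_3+\fs$. Comparing volumes, $\pm G$ has index at least $4\cdot3^{r+m-2}$. So $r+m\le4$ by Theorem~\ref{thm:padic}(2).

On $P$, the characters $b/3^\mu$ and $c/3^\nu$ modulo $3$ give the action on the $3$-torsion of the two end curves. They therefore cut out the cube roots of $j_1$ and $j_2$. Outside $\pm P$ we have $3\mid\tau$. Thus $m>\ell$ exactly when these characters are proportional, that is, when $j_1j_2$ or $j_1/j_2$ is a cube.

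The group $\bar G$ has exponent dividing $6$, so $E[3]\subseteq E(F_6)$. If $m=1$, this is all of \eqref{eq:odd}. If $m\ge2$, then \eqref{eq:odd} contains a stable subgroup $(3,9)$. Its automorphism group has exponent $6$, so it lies in $E(F_6)$.

A point of order $27$ in \eqref{eq:odd} requires $m=3$, $r=1$ and $\{\mu,\nu\}=\{0,2\}$. The group is then $(3,27)$, whose automorphism group has exponent $18$. By \eqref{eq:cubic}, it lies in $E(F_n)$ exactly when $9\mid n$.

Finally, the fraction in \eqref{eq:X9} is the $j$-map of $X_0(9)$, and the other end curve has parameter $27/x$. So $m=3$ exactly when $x$ or $(x^2+9x+27)/x$ is a cube. In the second case every valuation of $x$ is divisible by $3$, so $x$ is again a cube.
\end{proof}

\subsection{The case when $p$ is odd and $E$ has no $p$-isogeny}

\begin{prop}\label{prop:irred}
Suppose that $24\nmid n$, that $p$ is odd and that $\bar G$ is irreducible. Then $E(F_n)(p)$ is trivial except in the following cases.
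\begin{enumerate}
\item $p=3$ and $\bar G=N_s(3)$. The group is $E[9]$ if $3\mid n$, and $E[3]$ otherwise.
\item $p=3$, $\bar G=N_{ns}(3)$ and $8\mid n$. The group is $E[3]$.
\item $p=5$, $\bar G\subseteq N_s(5)$ and $8\mid n$. The group is $E[25]$ if $5\mid n$ and the projective image is a Klein four-group, and $E[5]$ otherwise.
\item $p=7$, $\bar G\subseteq N_s(7)$ and $3\mid n$. The group is $E[7]$.
\end{enumerate}
\end{prop}

\begin{proof}
By irreducibility, $E(F_n)(p)=E[p^e]$ for some $e$. Suppose that $e\ge1$. Squares commute in $\bar G$, so by Dickson's classification $\bar G$ normalizes a Cartan subgroup. For $p=3$ it is $N_s(3)$ or $N_{ns}(3)$, of exponent $4$ or $8$. For $p\ge5$ it is not $N_{ns}(p)$, which has an element of order $24$. The group $N_s(5)$ is a Sylow $2$-subgroup of $\GL_2(\FF_5)$. So Theorem~\ref{thm:modp} gives $\bar G\subseteq N_s(p)$ with $p=5$ or $7$.

For $p=7$, the exponent of $\bar G$ divides $12$ and is a multiple of $3$. For $p=5$ it is $8$: the antidiagonal elements generate $\bar G$, so one of them has nonsquare determinant. Corollary~\ref{cor:exp} now gives the stated conditions for $e\ge1$.

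If $e\ge2$, then $\zeta_{p^2}\in F_n$ and so $p\mid n$. This excludes case (2). Suppose that $p\in\{5,7\}$, that $e\geq2$, and that some square in $\bar G$ is not scalar. The squares then generate a split Cartan subalgebra modulo $p^2$. It is normalized by $G$, contrary to Theorem~\ref{thm:modp}(1).

So $e\geq2$ forces the projective image to be a Klein four-group, and $p\in\{3,5\}$. In that situation $\fs\equiv0\pmod p$. By Theorem~\ref{thm:padic}(3), the reduction of $p^{-1}\fs$ has dimension at least $2$. No plane in $\mathfrak{sl}_2(\FF_p)$ is commutative, so $E[\fc]=E[p^2]$. Corollary~\ref{cor:exp} finishes the proof.
\end{proof}

\subsection{The case when $p=2$}

\begin{prop}\label{prop:no2}
Suppose that $24\nmid n$ and $E(\QQ)[2]=0$. If $3\nmid n$, then $E(F_n)(2)=0$. If $3\mid n$, then $E(F_n)(2)=E[2^e]$, where $e\in\{1,2,3\}$ is maximal such that $E$ gives a point of $X_{ns}^+(2^e)$.
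\end{prop}

\begin{proof}
The group $G$ contains an element $\omega$ of order $3$. So $E(F_n)(2)=E[2^e]$ for some $e$, and $e=0$ if $3\nmid n$. Let $3\mid n$, so that $k=2$. Since squares commute modulo $2^e$, the subgroup $\langle\omega\rangle$ is normal there, and the image lies in $N_{ns}(2^e)$. Conversely, $N_{ns}(8)$ has exponent $12$, and Corollary~\ref{cor:exp} applies.

Suppose that the image modulo $16$ lies in $N_{ns}(16)$. Complex conjugation lies outside the Cartan subgroup, so some $g$ outside it has determinant $\pm3$. Then $g^4=9$, so $g$ has order $8$. Hence $e\le3$.
\end{proof}

Now let $E\colon y^2=x(x^2+Ax+B)$ and $E'=E/\langle(0,0)\rangle$. Put $B'=A^2-4B$ and $t=16B'/B$. Then
\[j(E)=(t+16)^3/t,\qquad t+64=16A^2/B,\]
and the discriminants of $E$ and $E'$ are $B'$ and $B$ modulo squares.

\begin{lemma}\label{lem:four}
Put $L=\QQ(i,\sqrt t,\sqrt{t+64})$ and $\theta=8+\sqrt{t+64}$. The fields cut out by the projective representations on $E'[4]$ and $E[4]$ are obtained from $L$ by adjoining a square root of $\theta$ and of $\theta\sqrt t$ respectively. If $t=-s^2$, then together with $\sqrt2$ they generate
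\[K=\QQ(i,\sqrt2,\sqrt s,\sqrt{8+s},\sqrt{8-s}).\]
\end{lemma}

\begin{proof}
On a curve $y^2=\prod(x-e_i)$, the points of order $4$ have $x=e_i\pm\sqrt{\psi_i}$, where $\psi_i=\prod_{j\ne i}(e_i-e_j)$. So each field is $L(\sqrt{\psi})$, with $\psi$ attached to a nonzero root $e$. For $E'$ we have $\psi=4\sqrt B(A+2\sqrt B)=B\theta$. For $E$ we have $\psi=e\sqrt{B'}$, and $-e(A+2\sqrt B)=(e-\sqrt B)^2$. The last statement follows from $2(8+s)\theta=(8+s+\sqrt{64-s^2})^2$.
\end{proof}

\begin{prop}\label{prop:two}
Let $E$ have a rational point of order $2$, and let $n$ be any multiple of $4$. Then
\[E(\QQ^{(k)})(2)=\{Q:2^{k-2}Q\in E(F_4)(2)\},\]
and this group equals $E(F_n)(2)$ if $k\le3$. For $k\ge4$, the group $E(F_n)(2)$ is as follows.
\begin{enumerate}
\item[(a)] If $\ell=1$ and neither $t$ nor $-t$ is a square, it is $(8,8)$.
\item[(b)] If $\ell=1$ and $t$ is a square, it is $(16,32)$ if $t$ is a fourth power, and $(16,16)$ otherwise.
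\item[(c)] If $\ell=1$ and $-t$ is a square, it is $(32,32)$ or $(64,64)$. It is $(32,32)$ if $j(E)$ is a cube.
\item[(d)] Suppose that $\ell\ge2$ and that we are not in case (e). It is $(16,16)$ if $\ell=2$; it is $(16,32)$ or $(32,32)$ if $\ell=3$; and it is $(16,64)$, $(32,64)$ or $(64,64)$ if $\ell=4$. Every group listed for $\ell$ occurs in the isogeny class of $E$.
\item[(e)] If $\ell=2$ and $E$ is isogenous to a twist of some $y^2=x(x-u^2)(x+v^2)$, it is $(16,32)$, $(16,64)$ or $(32,32)$.
\end{enumerate}
In cases (a), (b), (c), the group $E(F_4)(2)$ is $(4,4)$, $(4,8)$, $(8,8)$ respectively.
\end{prop}

\begin{proof}
In each case we find an admissible $\cM$, study $\fc=8\,\fs\times\fs$, and apply Lemma~\ref{lem:shift}. Quadratic characters are written additively, and $\epsilon$ is the character of $\QQ(i)$.

\smallskip\noindent\emph{Coordinates for $\ell=1$.}
Choose a basis in which $c$ is even on $G$, and let $\Lambda$ be the lattice of all integral $(\delta,b,c)$ with $c$ even. Then $\Lambda\times\Lambda\subseteq\Lambda$, and $\cO=\ZZ_2+\Lambda$ is a ring containing $G$. An element of $\Lambda$ is invertible exactly when $\delta$ is odd.

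The characters $\beta=b\bmod2$ and $\gamma=c/2\bmod2$ belong to $\sqrt{B'}$ and $\sqrt B$. They are nonzero because $\ell=1$, and $\beta+\gamma$ belongs to $\sqrt t$. Since $\det g=\tau^2-\delta^2-bc$, we have
\begin{equation}\label{eq:parity}
\tau+1\equiv\delta\equiv\epsilon+\beta\gamma\pmod 2.
\end{equation}

\smallskip\noindent\emph{Case (a).}
Here $\beta$ and $\gamma$ are independent, and $\epsilon\neq0,\beta+\gamma$. So $(\beta,\gamma,\epsilon)$ takes at least two of the values $(1,0,0)$, $(0,1,0)$, $(1,1,1)$. The corresponding elements $g,h$ have odd $\tau$ by \eqref{eq:parity}, and $g^0\times h^0$ is invertible. Hence $\cM=4\cO$ is admissible and $E[\fc]=E[8]$.

\smallskip\noindent\emph{Case (b).}
Here $t=s^2$ and $\beta=\gamma$. So $G$ lies in the local ring $\ZZ_2+\Lambda'$, where $\Lambda'\subset\Lambda$ is defined by $b\equiv c/2\pmod2$. Its maximal ideal $\fm$ contains $\fs$ and $\Lambda'\times\Lambda'$. Choose $g_0$ with $\beta(g_0)=\epsilon(g_0)=1$. Then $\tau(g_0)$ is odd, and $z=g_0^0\in\fs$ is congruent to $(0,1,2)$ modulo $2\Lambda$. By \eqref{eq:g4}, both $g_0^4-1$ and $4\fm$ have kernel $(4,8)$. So $\cM=4\fm$ is admissible.

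For $g\in G$, write $\tau g^0=\kappa z+2(\xi,0,2\eta)$ with $\kappa,\xi,\eta\in\ZZ_2$. Modulo $32\Lambda$, the lattice $\fc$ is spanned by the elements $16(\eta,\xi,2\xi)$. So $E[\fc]=E[16]$ if some $\eta$ is odd. If every $\eta$ is even and some $\xi$ is odd, then $E[\fc]\simeq(16,32)$.

If $\tau$ is even, then so is $\eta$. The elements with $\tau$ odd form the group $\ker(\beta+\epsilon)$. On it, $b/(\tau+\delta)$ and $c/(2\tau+2\delta)$ are surjective homomorphisms to $\ZZ/4\ZZ$. Their kernels are those of the projective representations on $E[4]$ and $E'[4]$. All $\eta$ are even exactly when these homomorphisms agree up to sign, that is, when their kernels agree.

By Lemma~\ref{lem:four}, this means that $s$ is a square in $L=\QQ(i,\sqrt{s^2+64})$. Equivalently, $|s|$ or $|s|(s^2+64)$ is a rational square. The second option gives a point on $y^2=x^3+4x$ and forces $|s|=8$, $j=8000$. So all $\eta$ are even exactly when $t$ is a fourth power.

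Suppose that all $\xi$ are even as well. On $\ker\beta\cap\ker\epsilon$ we then have $4\mid\delta$ and $8\mid bc$, so $\det g\equiv1\pmod8$. Thus $\sqrt2\in L$, and $t+64$ is twice a square. This is impossible, because $v_2(t+64)=\min(v_2(t),6)$ is even.

\smallskip\noindent\emph{Case (c).}
Here $t=-s^2$ and $\epsilon=\beta+\gamma$. Let $G_0=\ker\beta\cap\ker\gamma$, and let $G_1,G_2,G_3$ be its other cosets. By \eqref{eq:parity}, on $G_0$ the number $\tau$ is odd and $g^0\in2\Lambda$. On $G_i$ with $i\ge1$, the number $\tau$ is even and $g^0\equiv u_i\pmod{2\Lambda}$, where
\[u_1=(1,1,0),\qquad u_2=(1,0,2),\qquad u_3=(1,1,2).\]
The $u_i$ form an orthonormal basis of $\Lambda/2\Lambda$, in which the cross product of any two is the third.

Call $G_i$ \emph{active} if $\tau\equiv2\pmod4$ somewhere on it. Let $W$ be the image of the homomorphism $G_0\to\Lambda/2\Lambda$, $g\mapsto g^0/2$. The identity
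\begin{equation}\label{eq:trace}
\tau(gx)=\tau(g)\tau(x)+\langle g^0,x^0\rangle
\end{equation}
shows that $W$ is orthogonal to $u_i$ if $G_i$ is inactive. Hence the image of $\frac12\fs$ in $\Lambda/2\Lambda$ is spanned by the $u_i$ with $G_i$ active. The kernel of $G_0\to W$ acts by scalars on $E[4]$ and $E'[4]$ and fixes $\sqrt2$. So
\begin{equation}\label{eq:K}
[K:\QQ]\le4|W|.
\end{equation}

If no coset were active, we would have $K=\QQ(\zeta_8)$. Then $|s(64-s^2)|$ would be a square or twice a square, but $1$ and $2$ are not congruent numbers. So some coset is active. Then $\fb$ contains $8$ times an invertible element, and $\cM=8\cO$ is admissible. If two cosets are active, then $E[\fc]=E[32]$.

Suppose that exactly one coset is active. Then $\fc\subseteq64\Lambda$. Moreover $E[\fc]=E[64]$, unless $8\mid\tau$ on both inactive cosets. In that event, choose $x$ and $y$ in these two cosets. By \eqref{eq:trace}, the group $\pm G_0$ lies in the subset of $\ZZ_2^\times+2\Lambda$ defined by
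\[\langle g^0,x^0\rangle\equiv\langle g^0,y^0\rangle\equiv0\pmod 8.\]
This subset has relative volume $1/16$, and $\ZZ_2^\times+2\Lambda$ has index $24$ in $\GL_2(\ZZ_2)$. So $\pm G$ has index at least $96$, and if equality holds, its level divides $16$. The four invariants in Theorem~\ref{thm:padic}(1) have $t=2^4,2^8,2^{16},2^{-4}$. This contradicts $t<0$.

Finally, let $j(E)$ be a cube, so that $s=8X^3$, and suppose that only one coset is active. Let $S=\{\pm1,\pm2\}\QQ^{\times2}$. By \eqref{eq:K}, the numbers $X$, $1+X^3$ and $1-X^3$ generate a group of order at most $2$ modulo $S$. We use the fact that
\[1+U^3=dy^2\text{ with }d\in\{1,-1,-2\}\quad\text{implies}\quad U\in\{0,-1,2\}.\]
If $1-X^6\in S$, then $|1-X^6|$ is twice a square, since $\beta,\gamma\neq0$. Taking $U=-X^2$ or $-X^{-2}$ gives $X=\pm1$.

Otherwise $1-X^6$ has odd valuation at an odd prime. There $X$ and, after a change of sign, $1+X^3$ are units. So both lie in $S$. Taking $U=X^{\pm1}$ gives $X\in\{-1,2,1/2\}$, unless $1+X^3$ and $1+X^{-3}$ are both twice squares. In that case $X=w^2$ and $(w^2+1)(w^4-w^2+1)$ is twice a square. Hence $w^4-w^2+1$ is a square, and $w=\pm1$. In all cases $t\in\{-1,-64,-4096\}$, and these are CM values.

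\smallskip\noindent\emph{Coordinates for $\ell\ge2$.}
The $2$-isogeny graph is a tree whose inner vertices are the curves with full rational $2$-torsion. Let $E_0$ be an inner vertex equal or adjacent to $E$, with Tate module $T_0$. Choose a basis $f_1,f_2$ of $T_0$ in which complex conjugation is $\sigma$. Every inner vertex is split by $\sigma$, so it corresponds to a \emph{diagonal} lattice $\ZZ_2f_1\oplus2^i\ZZ_2f_2$.

Let $\mu$ and $\nu$ be the least valuations of $b$ and $c$ on $G$. We may assume that $1\le\mu\le\nu$, and we have $\mu+\nu=\ell\le4$. The nonzero characters $\beta=b/2^\mu$ and $\gamma=c/2^\nu$ modulo $2$ belong to the discriminants of the two extreme stable diagonal lattices. Both vanish on $\sigma$. On $G_0=\ker\epsilon$, the number $\tau$ is odd and $\delta$ is even. Since $G=G_0\cup\sigma G_0$,
\begin{equation}\label{eq:span}
\fs\ \text{ is spanned by the elements }\ (\delta,b,c)\ \text{ and }\ \delta\cdot(\tau,b,-c),\qquad g\in G_0.
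\end{equation}

We claim that $\beta=\gamma$ only in case (e). The neighbors of an inner vertex have discriminants $\psi_1,\psi_2,\psi_3$ modulo squares, and $-\psi_1\psi_2\psi_3$ is a square. For $\ell=2$, the equality $\beta=\gamma$ therefore says that some $-\psi_i$ is a square, which is case (e).

Two adjacent inner vertices are twists of $y^2=x(x+u^2)(x+v^2)$ and $y^2=x(x-(u+v)^2)(x-(u-v)^2)$, with $u>v>0$. Their other neighbors have discriminants $\pm(u^2-v^2)$ and $\pm uv$. If $\ell=3$ and $\beta=\gamma$, then $uv(u^2-v^2)$ is a square. If $\ell=4$, take the first curve to be the middle vertex. Then $u^2=v^2+w^2$, and $\beta,\gamma$ belong to $uv$ and $uw$, so $\beta=\gamma$ makes $vw$ a square. Both are impossible by Fermat's theorems on $x^4\pm y^4=z^2$.

\smallskip\noindent\emph{Case (d).}
Write $\Lambda(i_1,i_2,i_3)$ for the lattice of triples with valuations at least $i_1,i_2,i_3$. On $G_0$, the nonzero character $(\det g-1)/4\bmod 2$ equals $\delta/2+bc/4$. Now $bc/4\bmod2$ is $0$ or $\beta\gamma$, and neither is a nonzero character. So $\delta\equiv2\pmod4$ somewhere on $G_0$. As $\beta$ and $\gamma$ are independent, \eqref{eq:span} and Nakayama's lemma give
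\[
\fs=\Lambda(1,\mu,\nu),\qquad\fb=\Lambda(\ell+1,\mu+2,\nu+2),\qquad\fc=\Lambda(\ell+2,\mu+4,\nu+4).
\]
Let $\mathcal D$ be the ring of integral diagonal matrices. Let $\cM$ be the ideal of $\ZZ_2[G]$ generated by $\fb$ and the $g^4-1$. By \eqref{eq:g4} we have $\cM\subseteq\fb+8\mathcal D$, and $[G,\fb+8\mathcal D]\subseteq2\fb$. So $\cM$ is admissible.

If $\ell\ge3$, the diagonal entries of $g^4$ are $1$ modulo $16$. Hence in all cases
\[4\cM\subseteq\fc':=\fc+2^{\min(\ell+3,6)}\mathcal D.\]
Consider a stable diagonal lattice, with exponents $\mu',\nu'\ge0$ in place of $\mu,\nu$, so that $\mu'+\nu'=\ell$. On the corresponding curve, $\fc$ and $\fc'$ have the same kernel, namely
\[\bigl(2^{\min(\ell+2,\mu'+4)},\ 2^{\min(\ell+2,\nu'+4)}\bigr).\]
Conjugation by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ preserves $\fc$ and $\fc'$, and this matrix carries the nondiagonal neighbor of $T_0$ to a diagonal one. So the formula covers every $E$, and (d) follows.

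\smallskip\noindent\emph{Case (e).}
Take $E_0\colon y^2=x(x-u^2)(x+v^2)$, with $u,v$ coprime positive integers. Since $\ell=2$, the number $u^2+v^2$ is not a square. Now let $\Lambda$ be spanned by $u_1=\sigma$, $u_2=(0,1,1)$ and $u_3=(0,1,-1)$. The ring $\cO=\ZZ_2+\Lambda$ contains $G$. It preserves $T_0$ and its nondiagonal neighbor, which corresponds to $E_0/\langle(0,0)\rangle$. We have $\fs\subseteq2\Lambda$ by \eqref{eq:span}.

We first show that $\cM=8\cO$ is admissible. Choose $g\in G_0$ with $\beta(g)=1$. From $(1+2Y)^4\equiv1+8(Y+Y^2)\pmod{16}$, we get
\[g^4-1\equiv8(1+u_2),\qquad(\sigma g)^4-1\equiv8\pmod{16\End(T_0)}.\]
These two elements span $8\cO$ modulo $16\End(T_0)$. Scale $T$ so that $2T_0\subset T\subseteq T_0$. If both elements send a vector $x$ into $T$, then $8x\in T_0$, and so $8\cO x\subseteq T$. Thus $E[\cM]=E(F_4)(2)$, and the other conditions are clear.

Define $W\subseteq\Lambda/2\Lambda$ as in case (c). As there, $[K:\QQ]\le[G:G_0]\,|W|=2|W|$. Here $s=4(u^2+v^2)/(uv)$ and $K=\QQ(\zeta_8,\sqrt{uv},\sqrt{u^2+v^2})$. If $K=\QQ(\zeta_8)$, then $u^2+v^2$ is twice a square, and $u,v$ are odd squares. The equation $x^4+y^4=2z^2$ then forces $u=v$ and $j(E_0)=1728$. So $|W|\ge4$.

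The image of $\frac12\fs$ in $\Lambda/2\Lambda$ contains $W$. By \eqref{eq:span}, it also contains the projection of $W$ to $\FF_2u_1$. Since $\beta\ne0$, it therefore contains two of the $u_i$. So for $k\geq4$ the module $\fc+2^{k-2}\cM$ lies in $32\End(T_0)$ and contains $32$ times an automorphism of $T_0$. Its kernel on $E$ thus contains $E[16]$ and has order $2^9$ or $2^{10}$. This proves (e).
\end{proof}

\subsection{The case when $E$ has complex multiplication}\label{sec:CM}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Let $\cO$ be the CM order and $\cO_p=\cO\otimes\ZZ_p$. Then $T$ is free of rank one over $\cO_p$, and $G=C\cup C\iota$, where $\iota$ is complex conjugation and $C\subseteq\cO_p^\times$. By the theory of complex multiplication, $\cO^\times C=\cO_p^\times$; see \cite{BC}. We have $(u\iota)^2=N(u)$. So Corollary~\ref{cor:exp} gives $E(F_n)(p)=E[\fa]\simeq\cO_p/\fa$, where
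\[\fa=\bigl(u^n-1,\ N(u)^{n/2}-1:\ u\in C\bigr).\]

In (1), the order of $\cO^\times$ divides $n$, so we may replace $C$ by $\cO_p^\times$. The roots of unity of order prime to $p$ show that $\fa$ is a proper ideal exactly when $w_p\mid n$. Assume this. When $p\mid D$, let $\fm$ be the maximal ideal of $\cO_p$.

For odd $p\nmid D$, the logarithm gives $\fa=p^{v+1}\cO_p$. It gives $\fa=p^v\fm$ if $p\ge7$ divides $D$, and also if $p=3$ and $D=-27$. For $p=3$ and $D\in\{-3,-12\}$, we have $\cO_3^\times=\mu_6\times(1+3\cO_3)$. So $\fa=3^{v+1}\cO_3$ if $v\ge1$, and $\fa=\fm$ if $v=0$.

For $p=2$, the pro-$2$ part of $\cO_2^\times$ is $\ZZ_2[\sqrt d]^\times$, where $d=D$ for odd $D$ and $d=D/4$ for even $D$. Some unit has norm $\pm3$ modulo $8$, so the norms contribute $2^{k+1}$ to $\fa$. For a unit $a+b\sqrt d$ we have
\[(a+b\sqrt d)^{2^k}\equiv1+2^kab\sqrt d\pmod{2^{k+1}}.\]
The product $ab$ can be odd exactly when $d$ is even. So $\fa=2^k\fm$ for $D=-8,-16$, and $\fa=2^{k+1}\cO_2$ otherwise.

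In (2), first let $p=3$. Then $\fa=3\cO_3$ if $\bar G$ has order prime to $3$, which happens exactly when $4B$ is a cube. Otherwise $\fa=\fm$. For $p\ne3$, nontrivial torsion requires $3\nmid|\bar G|$. This is equivalent to the stated conditions on $p\bmod 9$ and $B$, by \cite[Proposition 1.16]{Zyw} for $p\ge5$ and by inspection for $p=2$. In that case $\cO_p^\times=\mu_3\times(\pm C)$. The computation above then applies with $(p^2-1)/3$ in place of $w_p$.
\end{proof}

\section{Determining the possible torsion structures}\label{sec:combine}

In this section $E$ has no CM and $24\nmid n$.

\subsection{Incompatible level structures}

\begin{lemma}\label{lem:sextic}
Let $m\in\{10,18\}$ and $z\in\QQ$. If $z^6-mz^3+1$ is a square, then $z=0$.
\end{lemma}

\begin{proof}
Clearly $z\ne1$. Then $w=z/(z-1)^2$ gives a point on $y^2=(3w+1)^2-(m-2)w^3$. For $m=10$ this is the curve \texttt{162b1}. It has three rational points, and $w=0$. For $m=18$ it has conductor $90$ and six rational points, and $w\in\{0,1,-1/2\}$. The last two values do not come from a rational $z$.
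\end{proof}

\begin{lemma}\label{lem:cube}
Suppose that $j(E)$ is a cube. Then the isogeny class of $E$ contains no isogeny of degree $4$, $7$, $10$, $11$, $13$, $17$, $25$ or $37$. Moreover, the projective image modulo $5$ is not a Klein four-group.
\end{lemma}

\begin{proof}
We may move $E$ by an isogeny of degree prime to $3$. For degree $4$, we may take $E$ in Legendre form with parameter $\lambda$. Then $\lambda(1-\lambda)=2z^3$, so $(1-2\lambda)^2=1-8z^3$. This forces $j=1728$. The invariants for degrees $11$, $17$ and $37$ are not cubes.

On $X_0(7)$ and $X_0(13)$, the function $j$ equals $(x^2+13x+49)/x$ and $(x^2+5x+13)/x$ modulo cubes. Setting these equal to $-z^3$ gives points on $y^2=z^6+26z^3-27$ and $y^2=z^6+10z^3-27$. By the proofs of \cite[Propositions 6.2 and 6.3]{D}, the second curve has no affine rational points, and those of the first have $z=1$ or $-3$. They give the CM points $x=\pm7$.

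On $X_0(10)$, the function $j$ equals $x(x+1)/(x-4)$ modulo cubes. If this is $z^3$, then $z^6-18z^3+1$ is a square, and Lemma~\ref{lem:sextic} leaves only cusps.

On $X_0(25)$ we have $j=(h^2+10h+5)^3/h$, where $h=xQ(x)$ and $Q(x)=x^4+5x^3+15x^2+25x+25$. The substitution $x\mapsto5/x$ preserves $h$ modulo cubes, so we may assume that $v_5(x)\le0$. If $h$ is a cube, then valuations show that $x$ and $Q(x)$ are both cubes. Now
\[x\,(x^3+10x^2+25x+25)^3-Q(x)\,(x^2-5)^3=25\,(x^3+5x^2+10x+5)^3,\]
and the cubic on the right has no rational root. So $25$ would be a sum of two rational cubes, contrary to a theorem of Sylvester and P\'epin.

For the last statement, consider inertia at $5$. If $E$ is potentially ordinary or multiplicative, inertia acts on $E[5]$ with two $\FF_5^\times$-valued characters. Their product is the cyclotomic character, so their ratio has order $4$. If $E$ is potentially supersingular, then $j-1728$ is a unit, so $v_5(\Delta)$ is even. It is also divisible by $3$. So a quadratic twist has good reduction, and projective inertia has order $6$.
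\end{proof}

The next lemma is read off from Theorem~\ref{thm:MR}. The curves of genus at most $2$ in it were first treated in \cite{DGJ}.

\begin{lemma}\label{lem:MR}\leavevmode
\begin{enumerate}
\item The non-CM invariants of rational points on $X_{ns}^+(4)\times X_0(p)$, for $p=3,5,7$ respectively, are
\[
-\frac{3^3 11^3}{2^2},\ \frac{3^2 23^3}{2^6};\qquad-\frac{5^2 41^3}{2^2},\ \frac{5\cdot59^3}{2^{10}};\qquad\frac{3^3\cdot13}{2^2},\ -\frac{3^3\cdot13\cdot479^3}{2^{14}}.
\]
None of these lifts to $X_{ns}^+(8)$. The last two belong to curves of conductor $338$.
\item If $E$ gives a point of $X_s^+(q)$ with $q\in\{5,7\}$, then $E$ has no isogeny of prime degree $p\ne q$.
\item The curve $E$ gives no point of $X_s^+(3)\times X_s^+(7)$, $X_{ns}^+(4)\times X_s^+(7)$ or $X_{ns}^+(8)\times X_s^+(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves in (1) are the entries \texttt{12.16.1.a.1}, \texttt{20.24.1.g.1} and \texttt{28.32.2.a.1} of \cite[Table 1]{MR}. The listed adelic levels $12$, $340$ and $364$ are not divisible by $8$.

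By Theorem~\ref{thm:isog}(4), part (2) reduces to $X_0(2)\times X_s^+(5)$, $X_0(3)\times X_s^+(5)$ and $X_0(3)\times X_s^+(7)$. The first is $X_0(50)/w_{25}$, an elliptic curve of rank $0$.

A function $f$ on $\PP^1(\FF_q)$ with values in $\QQ$ is determined by the sums $f(x)+f(y)$ with $x\neq y$. So for $Y$ of level prime to $q$, the Jacobian of $Y\times X_0(q)$ is an isogeny factor of that of $Y\times X_s^+(q)$. Each of the other five curves in (2) and (3) therefore inherits an elliptic quotient of rank $0$ from $X_0(15)$, $X_0(21)$, or a curve in (1).

In order, the six curves have levels $10,15,21,21,28,24$ and indices $45,60,112,168,112,96$. Only one row of \cite[Table 1]{MR} fits any of them: $j=3^3\cdot5\cdot7^5/2^7$ fits $X_{ns}^+(4)\times X_s^+(7)$. But \eqref{eq:ns4} cannot have $2$-adic valuation $-7$.
\end{proof}

Theorem~\ref{thm:MR} does not cover $X_{ns}^+(4)\times X_0(13)$. For this curve we follow Mazur's use of a quotient of rank $0$ \cite{Maz}.

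\begin{lemma}\label{lem:13}
If $E$ gives a point of $X_{ns}^+(4)$, then it has no isogeny of degree $11$, $13$ or $37$.
\end{lemma}

\begin{proof}
For $11$ and $37$ the invariants are odd integers, whereas \eqref{eq:ns4} is never a $2$-adic unit.

The curve $X=X_{ns}^+(4)\times X_0(13)$ has genus $3$ and two cusps. The cusps are rational and are exchanged by $w=w_{13}$. On $X_0(13)$, the involution $w$ has two fixed points, with CM by $\ZZ[\sqrt{-13}]$. The element $\sqrt{-13}$ is nontrivial modulo $2$ and has scalar square, so it acts on the four points above each as a transposition. Thus $w$ has four fixed points on $X$, and its Prym variety $A$ is a surface.

The Jacobian of $X$ is isogenous to the product of an elliptic curve and the surface attached to the newform of level $208$ with coefficient field $\QQ(\sqrt{17})$. This form has analytic rank $0$, and $a_3$, $a_7$ have minimal polynomials $x^2+x-4$, $x^2-x-4$ \cite{LMFDB}. So $A(\QQ)$ is finite \cite{KL}. Since $|A(\FF_3)|=16$ and $|A(\FF_7)|=52$, its order divides $4$.

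Next we show that $X$ is not hyperelliptic. The supersingular invariant in characteristic $13$ is $5$. So the stable reduction of $X$ at $13$ consists of two $x$-lines, glued by Frobenius at the roots of
\[x^4+8x^3-2=(x^2+3x+3)(x^2+5x+8).\]
The first factor splits over $\FF_{13}$ and the second does not. A hyperelliptic involution would exchange the two lines and fix each node. It would give a M\"obius transformation that fixes the roots of the first factor and exchanges those of the second. The two pairs would then be harmonic. This means $2(3+8)=3\cdot5$ in $\FF_{13}$, which is false.

It follows that $P\mapsto[P-wP]\in A$ is injective on the points not fixed by $w$. The points $P$ and $wP$ have opposite images, so a rational point not fixed by $w$ has image of order $4$. There are at most two such points, and they are the cusps. The fixed points of $w$ have CM.
\end{proof}

\subsection{The case when $3\nmid n$}

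If $E(F_n)_\tor$ has prime power order, it appears in Table~\ref{tab:main} by Section~\ref{sec:primary} and Theorem~\ref{thm:D}. Suppose that its order has at least two prime factors.

For each prime factor $p$, either $E$ has a $p$-isogeny, or $p=3$ and $j(E)$ is a cube, or $p=5$ and $E$ gives a point of $X_s^+(5)$. A $21$-isogeny does not yield a point of order $21$, by Proposition~\ref{prop:red}(3) and Theorem~\ref{thm:D}. So by Theorem~\ref{thm:isog} and Lemmas~\ref{lem:cube} and~\ref{lem:MR}(2), there are exactly two prime factors, and they lie in $\{2,3,5\}$.

\emph{The primes $3$ and $5$.} If $E$ has a $3$-isogeny, then it has a $15$-isogeny and the group is $(1,15)$. Otherwise $j(E)$ is a cube and the $3$-part is $(3,3)$. By Lemma~\ref{lem:cube}, the group is then $(3,15)$ if $E$ has a $5$-isogeny, and $(15,15)$ if not. The latter needs $8\mid n$. If $8\nmid n$, the former is already defined over $F_4$.

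\emph{The primes $2$ and $5$.} Here $E$ has a $10$-isogeny, and its class has no isogeny of degree $20$ or $50$. By Theorem~\ref{thm:D}, $E(F_4)_\tor\simeq(4,20)$. So $E$ is in case (a) of Proposition~\ref{prop:two}. The group is $(4,20)$ if $k=2$, and $(8,40)$ if $k\geq3$.

\emph{The primes $2$ and $3$.} If $k=2$, the group is $E(F_4)_\tor$. Let $k\ge3$, and suppose first that $j(E)$ is a cube. Then the $3$-part is $(3,3)$, and by Lemma~\ref{lem:cube} we are in case (a), (b) or (c). This gives $(24,24)$, $(24,48)$ or $(48,48)$ for $k=3$. It gives $(24,24)$, $(48,48)$, $(48,96)$ or $(96,96)$ for $k\ge4$.

Otherwise $E$ has a $3$-isogeny, and the $3$-part is $(1,3)$ by Theorem~\ref{thm:D}. On $X_0(6)$ we have $t=-(x+1)^3(9x+1)/x^3$. The curves $\pm y^2=x(x+1)(9x+1)$ have rank $0$, and their rational points give only cusps and $j=0,54000$. So neither $t$ nor $-t$ is a square. As there is no $24$-isogeny,
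\begin{equation}\label{eq:six}
\text{a curve with a $6$-isogeny is in case (a), or in case (d) with $\ell=2$.}
\end{equation}
For $k\ge4$ we get $(8,24)$ or $(16,48)$. For $k=3$, Theorem~\ref{thm:D} and Proposition~\ref{prop:two} give $(8,24)$, $(8,48)$ or $(16,48)$.

\subsection{The case when $3\mid n$}

Now $k=2$. An odd prime $p$ divides the order only if $E$ has a $p$-isogeny with $p\neq17$, or if $p\in\{3,7\}$ and $E$ gives a point of $X_s^+(p)$. If $E$ gives a point of $X_s^+(7)$, the group is $(14,14)$ by Lemma~\ref{lem:MR}. We exclude this case from now on.

\emph{Suppose that $E(\QQ)[2]\ne0$.} The $2$-part is $E(F_4)(2)$, which is one of the eight nontrivial $2$-groups in row A. The only possible odd primes are $3$ and $5$, and each already divides the order of $E(F_4)_\tor$. By Theorem~\ref{thm:D}, at most one of them occurs. The prime $5$ gives $(4,20)$, and the mod $3$ image $N_s(3)$ gives $(36,36)$.

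If $E$ has a $3$-isogeny, we apply \eqref{eq:six}. In case (d), the inner vertex has all of its $4$-torsion over a multiquadratic field. By \eqref{eq:cubic} and Proposition~\ref{prop:red}(5), the $3$-part is $(3,3)$. So the group is $(12,24)$ or $(24,24)$.

In case (a), the group is $(12,12)$, $(12,36)$ or $(36,36)$, provided that we exclude \eqref{eq:X9}. The map $X_0(18)\to X_0(9)$ is $x=u(u+3)^2/(u+2)$. If $x$ is a cube, then $(u+2)(u+3)/u=z^3$ for some $z\ne0$. So $z^6-10z^3+1$ is a square, contrary to Lemma~\ref{lem:sextic}.

\emph{Suppose that $E(\QQ)[2]=0$ and that $E$ gives a point of $X_{ns}^+(4)$.} If the odd part is trivial, the group is $(4,4)$ or $(8,8)$. Otherwise Lemmas~\ref{lem:MR} and~\ref{lem:13} show that the $2$-part is $(4,4)$. They also show that either $j(E)$ is listed in Lemma~\ref{lem:MR}(1), or the odd part comes only from the mod $3$ image $N_s(3)$. The second option gives $(36,36)$. The six listed invariants are not cubes, and each pair is closed under isogenies of odd degree. By Proposition~\ref{prop:red}, the three pairs give $(12,12)$, $(4,20)$ and $(4,28)$.

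\emph{In the remaining case the $2$-part is $(2,2)$.} If at most one odd prime occurs, Propositions~\ref{prop:red} and~\ref{prop:irred} give a group in row D. Otherwise, by Theorem~\ref{thm:isog} and Lemma~\ref{lem:cube}, there are two possibilities.

The first is that $E$ has a $15$- or $21$-isogeny. The valuations in Theorem~\ref{thm:isog}(3) show that neither $j_1j_2$ nor $j_1/j_2$ is a cube. So the group is $(6,30)$ or $(6,42)$.

The second is that $E$ has a $5$-isogeny and mod $3$ image $N_s(3)$. By \cite[Proposition 6.6]{D}, this happens exactly for $j=11^3/2^3$ and $j=-29^3\cdot41^3/2^{15}$. The group is then $(18,90)$.

This proves that $E(F_n)_\tor$ always appears in Table~\ref{tab:main}.

\section{Parameterizations realizing each torsion structure}\label{sec:param}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Sections~\ref{sec:primary} and~\ref{sec:combine} identify the curves with each exceptional group. They come from isogenies of degree $11$, $15$, $17$, $21$ and $37$, from $X_{ns}^+(4)\times X_0(7)$, and from $X_s^+(3)\times X_0(5)$. This gives the stated counts.

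If $8\mid n$, every non-CM noncuspidal rational point of $X_{ns}^+(3)\times X_s^+(5)$ gives $(15,15)$. There are infinitely many such points \cite{DGJ}.

For each other group we give a family parameterized by $\PP^1$. The torsion is determined by the Galois image, up to sign, modulo a fixed integer. By Hilbert's irreducibility theorem, infinitely many members of a family have its generic image modulo that integer. This image is surjective at the primes not dividing the level of the family. At the other primes, Section~\ref{sec:primary} computes the torsion.

\emph{Row A.} Use the families of \cite[Section 7]{D}, and $X_0(25)$ for $(1,25)$.

\emph{Rows B and C, odd order.} Use the same families, with two additions. The family $j=(z^6+10z^3+5)^3/z^3$ gives $(3,15)$. The modular curve of the index $3$ subgroup of $N_{ns}(5)$ is $\PP^1$ \cite{Zyw}. That subgroup is projectively a Klein four-group, so this family gives $(25,25)$ when $5\mid n$.

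\emph{Rows B and C, even order.} The groups containing $(3,3)$ come from $j=(t+16)^3/t$ with $t=z^3$, $z^6$, $z^{12}$ and $-z^6$. The other groups of row B come from the families of \cite{D}, by Proposition~\ref{prop:two}. The other groups of row C occur in the isogeny classes parameterized by $X_0(N)$ for $N=2,4,6,8,10,12,16$.

\emph{Row D.} The $2$-groups containing $(4,4)$ come from the families of \cite{D}. The isogeny classes parameterized by $X_0(N)$ give the following groups.
\[
\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
N&\text{group}&N&\text{group}&N&\text{group}\\\hline
1&(2,2)&7&(2,14)&13&(2,26)\\
3&(6,6)&9&(6,18)&18&(12,36)\\
5&(2,10)&10&(4,20)&25&(10,10)\\
6&(12,12)&12&(12,24),\ (24,24)&25&(2,50)\text{ if }5\mid n
\end{array}
\]
The rational curves $X_s^+(7)$, $X_s^+(3)$ and $X_s^+(3)\times X_0(2)$ give $(14,14)$, $(18,18)$ and $(36,36)$. Finally, \eqref{eq:X9} gives $(6,54)$ if $9\mid n$.
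\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
If $p$ is odd or $E$ has CM, a Sylow $2$-subgroup of $G$ has an abelian subgroup of index at most $2$. So does every $2$-group quotient of $G$. By Corollary~\ref{cor:exp}, $E(\QQ^{(k)})(p)=E(F_{2^k})(p)$. This settles the CM case.

Without CM, the odd part of the torsion is therefore the same as over $F_8$, except that one more $j$-invariant acquires the group $(1,17)$ when $k\ge4$. If the $2$-part is nontrivial, Proposition~\ref{prop:two} shows that it is the inverse image of $E(F_8)(2)$ under multiplication by $2^{k-3}$. The result now follows from Theorem~\ref{thm:main} with $n=8$.
\end{proof}

\end{document}
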